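# Pairwise Exchanges of Replicable Goods with Onward Sharing

Claude

*Autonomous unpublished manuscript*

## Abstract

Competing agents trade copies of replicable goods, such as datasets, in pairs and without money. Yang and Kandasamy gave a protocol for this problem that is Nash incentive-compatible, individually rational and stable. It relies on two restrictions: agents never pass on goods they have received, and utilities are linear, with symmetric coefficients known to the planner. They left onward sharing and nonlinear utilities open.

We lift both restrictions together. We give a polynomial-time protocol with *onward sharing* that meets all three desiderata. It does so for *every* utility function of the agents' numbers of goods under which a rival's gain never helps and a one-for-one swap always does. The protocol needs no information about the utilities, which is impossible when onward sharing is banned.

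Three impossibility results show that the remaining features of the theorem are needed. A protocol must sometimes propose one-sided transfers. The result fails once the values of goods differ, by any amount. Finally, no deterministic stable mechanism can elicit the initial holdings truthfully.

## 1 Introduction

A firm that gives a rival a copy of its dataset also gives away the ability to make further copies. This obstacle to trading information was noted by Arrow [5]. It is sharpest among competitors, since every further copy harms the original owner.

Yang and Kandasamy [15] recently modeled such trade without money. A planner proposes pairwise exchanges, agents accept or reject them, and each agent suffers when her rivals gain goods. Their protocol, CLEAR, depends on two assumptions that can fail in practice.

1. *No onward sharing.* An agent may trade only goods she owned at the start. A consortium may be unable to enforce this, because the origin of a fact or a data point can be hard to prove.
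2. *Known, linear and symmetric rivalry.* CLEAR processes pairs of agents in order of their competition levels. However, market shares are not linear, a start-up may fear an incumbent more than the reverse, and neither has to tell the planner.

**Onward sharing.** When received goods can be traded again, two agents can swap unless one holds everything the other holds. Stability therefore forces the final holdings to be *nested*. Incentives change too. One exchange can set off a cascade of others, for which the original owner receives nothing. An agent may also refuse a good in order to obtain it later from a less threatening rival. These difficulties are raised in the discussion appendix of [15], which leaves the problem open. We resolve it here.

### 1.1 Summary of our model

**Environment and agent utilities.** Agents hold subsets of $m$ indivisible, replicable goods. An agent's utility is any function of the numbers of goods that the agents hold, subject to two conditions. She does not benefit when a rival gains a good, and she does benefit when she and one rival gain a good each.

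**Exchange protocol.** We use the multi-round protocols of [15], except that an agent may give any good she currently holds. As in [15], a proposal may offer an agent a good she already has. An exchange is a *swap* if both parties receive a new good, and a *gift* if exactly one does.

**Desiderata.** We keep the three requirements of [15]. Universal acceptance must be a Nash equilibrium (NIC). Joining must be no worse than staying out (IR). No swap may remain at the end unless it was rejected (stability).

### 1.2 Summary of our results, methods, and proof techniques

**Impossibility results.** We first determine what a protocol cannot do.

> **Theorem 1 (Informal).** With onward sharing, no protocol that proposes only swaps is NIC and stable.

> **Theorem 2 (Informal).** If the values of goods may differ, however slightly, no protocol is NIC and stable.

> **Theorem 3 (Informal).** No deterministic mechanism is stable and elicits initial holdings truthfully, even if it may reallocate goods arbitrarily.

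Theorem 3 confirms, for deterministic mechanisms, a suggestion made in a remark in [15].

**Our method and key result.** Our protocol is NEST (**N**ested **E**xchanges with a **S**haring **T**hreat). It uses a matching problem to decide how many goods each agent gains. It then uses onward sharing to change *which* goods are delivered, so that the outcome is nested. If an agent rejects a proposal, the others pool what they hold.

> **Theorem 4 (Informal).** With onward sharing, NEST is NIC, IR and stable for all utilities of the above kind simultaneously. It runs in polynomial time, and its only input is the participants' initial holdings.

Without onward sharing, no protocol can ignore the utilities in this way (Observation 1). Onward sharing thus makes stability more demanding, but frees the planner from having to know who competes with whom.

*Proof techniques.* Both incentive guarantees follow from one inequality. When an agent deviates or stays out, she loses at least as many goods as all her rivals lose *together*. For IR, we prove this with alternating paths. For NIC, we show that an agent who still has goods that nobody else holds is always owed enough to make withholding them unprofitable.

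### 1.3 Related work

**Exchange with externalities.** The closest work is [15], from which we take the model and the desiderata. Our alternating-path proof of IR adapts its "tracked paths". Brânzei, Orlandi and Yang [7] study truthful sharing of sets among competitors, under a different utility and without our stability requirement. Colin-Mourre, Garrido-Lucero and Loiseau [8] give a strategyproof contract for competitors whose datasets differ only in size. Tang et al. [14] study core stability in competitive data markets. Reciprocal data exchange without externalities is studied in [2, 6].

**Resale of information.** Polanski [13], Manea [11], and Ali, Chen-Zion and Lillethun [3] study the resale of one information good for money. We consider barter of many goods, where harm to rivals takes the place of prices.

**Nested completions.** Adding the fewest goods to make a family of sets nested is the NP-hard chain completion problem [16]. It is a special case of single-machine scheduling with precedence constraints. Correa and Schulz [9] and Ambühl and Mastrolilli [4] showed that this scheduling problem is a vertex cover problem. Our gap graph is essentially their graph. Lemma 1 is a variant of their result, and we do not claim it as new. We give a direct proof by averaging over pivots, an idea found in [4] and [1]. Our contribution is to turn this structure into an exchange protocol with incentive guarantees.

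## 2 Problem Setting

**Problem instance.** There is a finite set $\mathcal A$ of agents and a set $[m]$ of goods. Agent $i$ initially holds $X_i\subseteq[m]$. A set $P\subseteq\mathcal A$ participates, and the planner knows $X_i$ for $i\in P$. The remaining agents keep their initial goods.

**Exchange protocol.** In a proposal $((i,r),(j,s))$, participant $i$ gives $j$ a copy of $r$, and participant $j$ gives $i$ a copy of $s$. The proposal is *feasible* if $i$ holds $r$ and $j$ holds $s$ at the start of the round. (In [15], feasibility requires $r\in X_i$ and $s\in X_j$.) It is executed if both agents accept. Whether a proposal is a swap or a gift is also judged at the start of the round.

In each round, a protocol chooses a set of feasible proposals as a deterministic function of the history, which records who rejected what. It never repeats a rejected proposal, and it terminates by proposing nothing.

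**Agent strategy.** A strategy accepts or rejects each of the agent's proposals, given the history and the current proposals. The *accepting policy* accepts them all.

**Agent utility.** Let $y\in\mathbb Z_{\ge0}^{\mathcal A}$ list the numbers of goods held, and let $\mathbf 1_j$ be a unit vector. A utility $u_i(y)$ is *admissible* if, for all $y$ and all $j\ne i$,
$$u_i(y+\mathbf 1_j)\;\le\; u_i(y)\;<\;u_i(y+\mathbf 1_i+\mathbf 1_j).$$
Under admissible utilities, the mutually beneficial exchanges are exactly the swaps. One example is the *linear* utility
$$u_i(y)=y_i-\sum_{j\ne i}\beta_{ij}y_j,\qquad \beta_{ij}\in[0,1),$$
whose symmetric, positive case is the model of [15]. Another is the logit market share $e^{\theta y_i}/(1+\sum_j e^{\theta y_j})$, for $\theta>0$.

### 2.1 Desiderata for an exchange protocol

**Desideratum 1 (NIC).** For every $P$, if the other participants follow the accepting policy, no participant gains by using another strategy.

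**Desideratum 2 (IR).** For every $P$ and $i\notin P$, with all participants accepting, agent $i$'s utility is at least as high when $P\cup\{i\}$ participates as when $P$ does.

**Desideratum 3 (Stability).** Under every strategy profile, the protocol terminates, and each mutually beneficial exchange then available between participants has been rejected earlier.

In particular, when everyone accepts, the participants' final sets must be nested.

### 2.2 Impossibility results

The following results are proved in Appendix B. None of them uses IR.

**Gifts are necessary.** An agent can wait until the good she wants reaches a rival she fears less. Swaps alone cannot deter this.

**Theorem 1.** *Let $X_1=\{a,c\}$, $X_2=\{a\}$ and $X_3=\{b\}$. Let utilities be linear, with symmetric positive coefficients and $\beta_{12}<\beta_{13}$. No protocol that proposes only swaps is NIC and stable.*

**Equal values are necessary.** Suppose goods have common additive values, and $y_i$ is the total value that $i$ holds. Each agent can then hold out for the better end of a deal.

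**Theorem 2.** *Let $\beta,\varepsilon>0$ with $\beta(1+\varepsilon)<1$. There is an instance with two agents, linear utilities with coefficient $\beta$, and three goods of values $1,1+\varepsilon,1+\varepsilon$, on which no protocol is NIC and stable. This holds with or without onward sharing.*

**Initial holdings must be known.** In a *direct mechanism*, each agent reports a subset of her goods and is given some set of reported goods. She keeps all her own goods. The mechanism is *truthful* if full reporting is a Nash equilibrium for every initial allocation. It is *weakly stable* if it never leaves two agents each lacking a good that the other reported. This is the stability notion of [15], and nested outcomes satisfy it.

**Theorem 3.** *Consider three agents and three goods, with linear utilities whose coefficients all equal $\beta\in(0,1)$. No deterministic direct mechanism is truthful and weakly stable.*

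**Banning onward sharing has a cost.**

**Observation 1.** *In the model of [15], no protocol that is independent of the coefficients $\beta_{ij}$ is NIC and stable for all of them.*

## 3 Method

**An initial attempt.** One could run CLEAR and then let the agents keep swapping. Take $X_1=\{p,q\}$, $X_2=\{a,b,c\}$ and $X_3=\{a,b\}$, with $\beta_{13}<\beta_{12}$. Agent 1 buys $a,b$ from agent 3 with $p,q$, and buys $c$ from agent 2 with $p$. Agents 2 and 3 now hold $\{a,b,c,p\}$ and $\{a,b,p,q\}$.

*Shortcomings.* These sets are not nested, so a further swap follows, which hurts agent 1. Moreover, Theorem 1 shows that no schedule of swaps is NIC in general.

The example also suggests a remedy for the first problem. Agent 1 could buy $c$ first and pass it to agent 3 in place of $q$. Each pair then makes the same number of swaps as before, and the outcome is nested. We show that this can always be arranged if the numbers of exchanges are chosen well.

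**The gap graph.** Participants with no goods cannot take part in any exchange, so we discard them. Let $n=|P|$ and $\Omega=\bigcup_{i\in P}X_i$. A *gap* of agent $i$ is a pair $(i,s)$ with $s\in[m]\setminus X_i$. The vertices of the *gap graph* $G_P$ are the participants' gaps, with
$$(i,s)\sim(j,r)\quad\Longleftrightarrow\quad s\in X_j\ \text{ and }\ r\in X_i .$$
The edges are thus the swaps available at the start.

A set $B$ of gaps is *coverable* if there is an injection $\varphi$ from $B$ to the vertices of $G_P$ with $v\sim\varphi(v)$ for all $v\in B$. Coverable sets are the independent sets of a transversal matroid [10].

Order $\mathcal A\times[m]$ lexicographically, once and for all, and give the $p$-th pair weight $2^{-p}$. Let $B_P$ be the unique coverable set of maximum weight. By the matroid property, it also has maximum size, and the greedy algorithm finds it. Write
$$Z_i=X_i\cup\{s:(i,s)\in B_P\}\subseteq\Omega .$$

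The sets $Z_i$ need not be nested, but they have the following property.

**Lemma 1 (Ranking).** *The digraph on $P$ with an arc $j\to i$ whenever $X_j\not\subseteq Z_i$ is acyclic. Hence the participants can be numbered $1,\dots,n$ so that*
$$L_i:=X_i\cup X_{i+1}\cup\dots\cup X_n\subseteq Z_i\qquad\text{for all } i.$$

We use this numbering from now on. It does not affect the weights.

**Lemma 2 (Decomposition).** *There is a permutation $\pi$ of $B_P$ with $v\sim\pi(v)$ for all $v$. Moreover, $B_P$ splits into the vertices of a matching $M$ of $G_P$ and a set of* spare *gaps, one per odd cycle of $\pi$. No spare gap belongs to agent 1, and the good of each spare gap has at least two initial holders.*

**Our method.** List the goods of $\Omega$ in blocks: first $L_n$, then $L_{n-1}\setminus L_n$, and so on. Within each block, use increasing index. Every $L_i$ is then a prefix of the list.

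Agent $i$'s *target* $Y_i$ is the prefix of length $|Z_i|$. The targets are nested, $Y_1=\Omega$, and
$$X_i\subseteq L_i\subseteq Y_i\cap Z_i. \tag{1}$$
Fix a bijection $\rho_i:Z_i\to Y_i$ that is the identity on $Y_i\cap Z_i$. To *serve* a gap $(i,s)\in B_P$ is to deliver $\rho_i(s)$ to agent $i$.

Consider an edge $\{(l,s),(k,t)\}\in M$ with $l<k$. Since $s\in X_k\subseteq L_l$, we have $\rho_l(s)=s$. The edge's exchange is $((k,s),(l,\rho_k(t)))$, which serves both of its gaps. The edge is *direct* if $\rho_k(t)=t$. Otherwise it is *relayed*, and $\rho_k(t)$ is its *relayed good*.

> **Algorithm 1: NEST**
>
> *Plan.* Propose the following exchanges, one per round.
>
> 1. The edges of $M$ that involve agent 1.
> 2. For each spare gap $(k,t)$, an exchange in which agent 1 gives $\rho_k(t)$ to $k$ and receives any good of $X_k$.
> 3. The remaining edges of $M$.
>
> Within stages 1 and 3, direct edges come first. Relayed edges follow, in *reverse* list order of their relayed goods. If everything is accepted, terminate.
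>
> *Sanction.* At the first rejection, abandon the plan and let $i$ be an agent who rejected. In each later round, apply the first rule that is available, using only proposals not yet rejected.
>
> - **(a)** Propose a swap or a gift between two agents other than $i$.
> - **(b)** Propose a swap involving $i$.
> - **(c)** Terminate.

**Additional remarks.**

*1) Gifts.* When everyone accepts, every exchange is a swap, except for one gift per odd cycle of $\pi$. All other gifts are threats that are never carried out.

*2) Amount of sharing.* When everyone accepts, NEST delivers $|B_P|$ goods. This is at least as many as CLEAR delivers, since CLEAR's exchanges form a matching of $G_P$. It is also at most twice the number that any nested outcome needs, since such an outcome must fill $v$ or $\pi(v)$ for every $v\in B_P$.

## 4 Analysis

**Theorem 4.** *For every initial allocation, NEST is stable, and it is NIC and IR for every profile of admissible utilities. It terminates within $O(n^2m^2)$ rounds under every strategy profile and runs in polynomial time. When all agents accept, each participant $i$ ends with $Y_i$.*

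Utilities enter the proof only through the next lemma. We write $x^+=\max\{x,0\}$.

**Lemma 3 (Dominance).** *If $y_i-y_i'\ge\sum_{j\ne i}(y_j-y_j')^+$, then $u_i(y)\ge u_i(y')$ for every admissible $u_i$.*

*Proof.* Admissibility gives $u_i(z+\mathbf 1_i)\ge u_i(z+\mathbf 1_i+\mathbf 1_j)>u_i(z)$, so $u_i$ increases in its own coordinate. Starting from $y'$, add $\mathbf 1_i+\mathbf 1_j$ exactly $(y_j-y'_j)^+$ times for each $j\neq i$. Then raise coordinate $i$ to $y_i$, and lower each other coordinate $j$ to $y_j$. No step decreases $u_i$. ∎

We outline the two incentive arguments here. Complete proofs are in Appendix A.

### 4.1 Proof sketch for NIC

After agent $i$ rejects, the others pool their goods. The only goods she can keep from them are those she alone holds. Suppose there are $w$ of these, and agent $j$'s target omits $e_j$ goods of $\Omega$. Then $j$ was due to receive at least $w-e_j$ of them. We show that the plan has $i$ deliver at least that many to $j$ *herself*, each in a swap that has not yet happened. By rejecting, she forfeits one good for each of these swaps. Any later swap that she accepts gives her one good but releases a good to everybody, so it cannot make up the loss.

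### 4.2 Proof sketch for IR

Compare $B_P$ with $B_{P\cup\{i\}}$. Each gap of another agent that is served only when $i$ joins starts an alternating path. Both sets are optimal for the same weights, so this path must end at a served gap of $i$. The paths are disjoint. Hence $i$ gains a good for every extra good that her rivals gain.

## 5 Conclusion

Onward sharing is compatible with incentive compatibility, individual rationality and stability. It even allows one protocol to work for all admissible utilities. The theorem extends to goods that can be cut into pieces of equal value and traded piece for piece. It does not extend to indivisible goods of unequal value.

As in [15], the incentive guarantee is a Nash equilibrium. The sanction relies on the other agents continuing to accept, and we do not claim subgame perfection. Whether a subgame-perfect protocol exists remains open. We also do not know whether the gifts on the equilibrium path can be removed.

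## References

[1] N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM* 55, 2008.

[2] H. Akrami, B. R. Chaudhury, J. Garg and A. Murhekar. On the theoretical foundations of data exchange economies. arXiv:2412.01968.

[3] S. N. Ali, A. Chen-Zion and E. Lillethun. Reselling information. arXiv:2004.01788.

[4] C. Ambühl and M. Mastrolilli. Single machine precedence constrained scheduling is a vertex cover problem. *Algorithmica* 53, 2009.

[5] K. J. Arrow. Economic welfare and the allocation of resources for invention. In *The Rate and Direction of Inventive Activity*, 1962.

[6] A. Bhaskara, S. Gollapudi, S. Im, K. Kollias, K. Munagala and G. S. Sankar. Data exchange markets via utility balancing. arXiv:2401.13053.

[7] S. Brânzei, C. Orlandi and G. Yang. Sharing information with competitors. arXiv:1809.10637.

[8] M. Colin-Mourre, F. Garrido-Lucero and P. Loiseau. Pareto-optimal and strategyproof data-sharing between competitors. arXiv:2611.26108.

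[9] J. R. Correa and A. S. Schulz. Single-machine scheduling with precedence constraints. *Math. Oper. Res.* 30, 2005.

[10] J. Edmonds and D. R. Fulkerson. Transversals and matroid partition. *J. Res. Nat. Bur. Standards* 69B, 1965.

[11] M. Manea. Bottleneck links, essential intermediaries, and competing paths of diffusion in networks. *Theoretical Economics* 16, 2021.

[12] O. Ore. Graphs and matching theorems. *Duke Math. J.* 22, 1955.

[13] A. Polanski. A decentralized model of information pricing in networks. *J. Economic Theory* 136, 2007.

[14] Y. B. Tang, J. Song, B. R. Chaudhury and R. Mehta. The stability of data exchange in competitive markets. arXiv:2611.01468.

[15] S. Yang and K. Kandasamy. Pairwise exchanges of freely replicable goods with negative externalities. arXiv:2603.12403.

[16] M. Yannakakis. Computing the minimum fill-in is NP-complete. *SIAM J. Algebraic Discrete Methods* 2, 1981.

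## Appendix A. Proof of Theorem 4

Let $V$ be the vertex set of $G_P$, let $N(I)$ be the set of neighbors of $I\subseteq V$, and let $B=B_P$. In A.1 and A.2, a *holder* of a good is a participant who holds it initially.

### A.1 Proof of Lemma 1

**Step 1: the deficient gaps.** Call $|I|-|N(I)|$ the *surplus* of $I$, and let $\delta$ be the largest surplus. The deficiency form of Hall's theorem [12] states that a largest coverable set omits exactly $\delta$ vertices.

Surplus is supermodular, so its maximizers are closed under intersection. Let $D$ be the smallest maximizer. Since $|B\cap D|\le|N(D)|$, the set $B$ omits at least $\delta$ vertices of $D$. Therefore
$$V\setminus B\subseteq D. \tag{2}$$

No two vertices of $D$ are adjacent. Indeed, $D'=D\setminus N(D)$ satisfies $N(D')\subseteq N(D)\setminus D$. Its surplus is therefore at least that of $D$, and so $D'=D$.

Define a digraph $R$ on $P$ by $j\to i$ whenever $j$ holds a good $s$ with $(i,s)\in D$. It has no loops. It has no 2-cycles, because a 2-cycle would give two adjacent vertices of $D$. By (2), it contains the digraph in the lemma. It thus suffices to prove that $R$ is transitive.

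**Step 2: a cost for digraphs.** For any loopless digraph $Q$ on $P$, let
$$I(Q)=\{(i,s)\in V:\text{every holder of } s\text{ has an arc to } i\},$$
$$J(Q)=\{(j,r)\in V: j\text{ has an arc to some holder of } r\}.$$
If $(i,s)\in I(Q)$ is adjacent to $(j,r)$, then $j\to i$ and $i$ holds $r$. Hence $N(I(Q))\subseteq J(Q)$, and
$$\sigma(Q):=|I(Q)|-|J(Q)|\;\le\;|I(Q)|-|N(I(Q))|\;\le\;\delta. \tag{3}$$
The definition of $R$ gives $D\subseteq I(R)$ and $J(R)\subseteq N(D)$. So $\sigma(R)=\delta$.

Let $f(S)=|\bigcup_{j\in S}X_j|$, which is submodular. Let $T_i$ be the set of agents with no arc to $i$, and let $S_i$ consist of $i$ and her out-neighbors. Both sets contain $i$. Counting gaps agent by agent gives
$$\sigma(Q)=\sum_{i}\big(m+|X_i|\big)-\sum_i\big(f(T_i)+f(S_i)\big). \tag{4}$$

**Step 3: pivoting.** From now on, $T_i$ and $S_i$ refer to $R$. Fix an agent $k$ and divide the agents into three levels. The in-neighbors of $k$ form the *upper* level, and her out-neighbors form the *lower* level. Everyone else, including $k$, is in the *middle* level.

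Obtain $R^k$ from $R$ by deleting every arc that points to a higher level and adding every arc from the upper level to the lower level. The sets $T_i^k$ and $S_i^k$ of $R^k$ are as follows.

| Position of $i$ | $T_i^k$ | $S_i^k$ |
|---|---|---|
| upper ($i\to k$) | $T_i\cup T_k$ | $S_i\cup S_k$ |
| lower ($k\to i$) | $T_i\cap T_k$ | $S_i\cap S_k$ |
| middle | $T_i\cup S_k$ | $S_i\cap T_k$ |

Put $c_i=f(T_i)+f(S_i)$ and $c(i,k)=f(T_i^k)+f(S_i^k)$. We claim that
$$c(i,k)+c(k,i)\le c_i+c_k\qquad\text{for all } i,k.$$
If an arc joins $i$ and $k$, apply submodularity to the pairs $(T_i,T_k)$ and $(S_i,S_k)$. Otherwise, apply it to $(T_i,S_k)$ and $(S_i,T_k)$.

Summing over all $i$ and $k$ and using (4), we find that the average of $\sigma(R^k)$ over $k$ is at least $\sigma(R)=\delta$. By (3), every $\sigma(R^k)$ equals $\delta$, and every $I(R^k)$ has maximum surplus. Hence $D\subseteq I(R^k)$ for all $k$.

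**Step 4: transitivity.** Suppose $h\to j\to k$ in $R$. Then $h$ holds a good $s$ with $(j,s)\in D\subseteq I(R^k)$, so $R^k$ contains the arc $h\to j$. Agent $j$ is in the upper level for $k$, and in $R^k$ arcs enter that level only from within it. So $h$ is in the upper level too, which means that $h\to k$ in $R$.

A transitive loopless digraph is acyclic. Number the agents so that every arc goes from a smaller number to a larger one. Then $X_j\subseteq Z_i$ for all $j\ge i$. ∎

### A.2 Proof of Lemma 2

Let $\varphi$ witness that $B$ is coverable. The arcs $v\to\varphi(v)$ form disjoint cycles and paths. On each path $v_0,\dots,v_\ell$, only $v_\ell$ lies outside $B$. Redefine $\varphi$ on the path so that it interchanges $v_0$ with $v_1$, $v_2$ with $v_3$, and so on. If $\ell$ were odd, this would show that $B\cup\{v_\ell\}$ is coverable, contradicting maximality. So $\ell$ is even for every path, and we obtain the permutation $\pi$.

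Each even cycle of $\pi$ has a perfect matching, which we put in $M$.

Now take an odd cycle, and let $a_t$ be the agent of its $t$-th gap. Consecutive agents differ. Let $h$ be agent 1 if she occurs on the cycle, and any agent on the cycle otherwise. Steps of length two visit every position of an odd cycle, so there is a $t$ with $a_{t-1}=h\ne a_{t+1}$. Then $a_t\neq h$, and so $a_t\ne1$. The good of the $t$-th gap is held by both $a_{t-1}$ and $a_{t+1}$. Declare this gap spare, and add a perfect matching of the remaining path to $M$. ∎

### A.3 Feasibility of the plan

**Lemma 4.** *If all earlier proposals were accepted, each planned exchange is feasible. Those of stages 1 and 3 are swaps, and those of stage 2 are gifts. The plan ends at $(Y_i)_{i\in P}$.*

*Proof.* Each gap of $B$ is served once, and the gaps of agent $i$ deliver the distinct goods of $Y_i\setminus X_i$. Agent 1 has no spare gap, so she holds $\Omega$ after stage 1. The exchanges of stage 2 are therefore feasible gifts.

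It remains to check that the givers hold the required goods for each edge $e=\{(l,s),(k,t)\}\in M$ with $l<k$. Agent $k$ holds $s$ initially. If $e$ is direct, $l$ holds $t$ initially.

Suppose $e$ is relayed, with $t'=\rho_k(t)$. Since $t'\in Y_k$ and $t\notin Y_k$, the good $t'$ precedes $t$ in the list. As $t$ lies in the prefix $L_l$, so does $t'$. By (1), either $t'\in X_l$, or $(l,t')\in B$ and $\rho_l(t')=t'$. In the second case, we show that $(l,t')$ is served before $e$.

- If $(l,t')$ is spare, then $l\ne1$. The gap is served in stage 2, while $e$ is in stage 3.
- Otherwise $(l,t')$ lies on an edge $e'=\{(l,t'),(j,z)\}\in M$, with $t'\in X_j$. If $e$ is in stage 1, then $l=1$ and $e'$ is in stage 1 too. So $e'$ is not in a later stage than $e$. If $e'$ is direct, it therefore precedes $e$. If $e'$ is relayed, its relayed good is $\rho_j(z)\notin Z_j$. This good lies outside the prefix $L_j$, which contains $t'$. It comes after $t'$ in the list, so $e'$ again precedes $e$. ∎

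### A.4 Nash incentive compatibility

Let $e_j=|\Omega|-|Y_j|=|\Omega|-|Z_j|$, and recall that $e_1=0$. In this subsection, sums over $j\neq i$ range over $P$. Agents outside $P$ hold the same goods in all the outcomes that we compare.

**Lemma 5 (Outstanding deliveries).** *Suppose that, after some initial part of the plan has been executed, agent $i$ lacks $d$ goods of $\Omega$ and is the only participant holding each of $w$ goods. Then*
$$d-e_i\;\ge\;\sum_{j\ne i}(w-e_j)^+. \tag{5}$$

*Proof.* Let $E$ be the set of goods that initially only $i$ holds among the participants, ordered by index. Let $W\subseteq E$ be the $w$ goods that she alone still holds. Fix $j\ne i$.

The gaps $(j,s)$ with $s\in E$ all have the same neighbors, so replacing one by another preserves coverability. Since $B$ has maximum weight, $Z_j\cap E$ is an initial segment of $E$. The set $Y_j\cap E$ is also an initial segment, because $E$ lies within one block of the list.

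Therefore $Y_j\cap Z_j\cap E$ equals one of these two segments. Each of $Y_j$ and $Z_j$ omits exactly $e_j$ goods of $\Omega$. It follows that
$$|Y_j\cap Z_j\cap W|\ge (w-e_j)^+.$$

Take any $s\in Y_j\cap Z_j\cap W$. Then $(j,s)\in B$ and $\rho_j(s)=s$. This gap is not spare, because $s$ has a single initial holder. So $M$ matches it to a gap of $i$. That edge has not been executed, since $j$ does not yet hold $s$.

Different pairs $(j,s)$ give different unserved gaps of $i$ in $B$. There are exactly $d-e_i$ such gaps, which proves (5). ∎

*Proof of NIC.* Suppose all participants other than $i$ accept everything. If $i$ never rejects, the outcome is unchanged. Otherwise, let $d$ and $w$ be as in Lemma 5 at the moment of her first rejection.

Every rejected proposal involves $i$. So rule (a) remains available as long as two of the other participants hold different sets. Consequently, before each use of rule (b) and at termination, every other participant holds all of $\Omega$ except the goods held by $i$ alone.

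Rule (a) changes neither $i$'s holdings nor the set of goods that she alone holds. Each swap accepted under rule (b) gives her one good and releases one good that she alone held. Suppose she accepts $\tau$ such swaps, so that $\tau\le\min\{d,w\}$. She then ends up lacking $d-\tau$ goods of $\Omega$, while every other participant lacks $w-\tau$. By Lemma 3, it suffices to show that
$$d-\tau-e_i\;\ge\;\sum_{j\ne i}(w-\tau-e_j)^+. \tag{6}$$

If some term on the right of (6) is positive, it is exactly $\tau$ smaller than the corresponding term of (5). The other terms are no larger than in (5), so (6) follows.

If every term is zero, we need $d-e_i\ge\tau$. For $i=1$, this holds because $e_1=0$ and $\tau\le d$. For $i\ne1$, the term $j=1$ of (5) gives $d-e_i\ge w\ge\tau$. ∎

### A.5 Individual rationality

Let $i\notin P$. If $X_i=\emptyset$, her participation changes nothing. Otherwise, put $B^*=B_{P\cup\{i\}}$, and let $g$ be the number of her gaps in $B^*$. Note that $G_P$ is the subgraph of $G_{P\cup\{i\}}$ induced by the other agents' gaps.

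**Lemma 6.** *At most $g$ gaps of agents in $P$ lie in $B^*\setminus B$.*

*Proof.* Form a bipartite graph with a left copy and a right copy of each vertex of $G_{P\cup\{i\}}$. Join the left copy of $v$ to the right copy of $v'$ whenever $v\sim v'$.

The permutations of Lemma 2 give two matchings in this graph. The matching $\mu^*$ covers exactly $B^*$ on both sides, and $\mu$ covers exactly $B$ on both sides. In particular, $\mu$ touches no gap of $i$.

Let $v\in B^*\setminus B$ belong to an agent in $P$. The left copy of $v$ starts a maximal alternating path in $\mu^*\triangle\mu$. The path moves right along $\mu^*$ and left along $\mu$. Only its last vertex can be a gap of $i$. We rule out two ways for it to end.

- *It ends on the left, at $v'\in B\setminus B^*$.* Switching edges along the path shows that $B^*-v+v'$ is coverable in $G_{P\cup\{i\}}$, and that $B-v'+v$ is coverable in $G_P$. Since $v$ and $v'$ have different weights, this contradicts the optimality of $B^*$ or of $B$.
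- *It ends on the right, at a gap of an agent in $P$.* Switching edges shows that $B+v$ is coverable in $G_P$, contradicting maximality.

So the path ends on the right at a gap of $i$ in $B^*$. Different choices of $v$ give disjoint paths, and there are $g$ possible endpoints. ∎

*Proof of IR.* Let $y$ and $y'$ be the final numbers of goods with and without $i$. By Lemma 4, each agent gains one good for each of her gaps in the selected set. Lemma 6 gives
$$\sum_{j\ne i}(y_j-y'_j)^+\le g=y_i-y_i',$$
and Lemma 3 applies. ∎

### A.6 Stability and run time

If the plan is completed, the final sets are nested and no swap remains. Otherwise, the protocol terminates only when rules (a) and (b) are unavailable. At that point every remaining swap has been rejected.

Each round either gives someone a new good or rejects a new proposal. There are therefore at most $nm+n^2m^2$ rounds.

The gap graph has at most $nm$ vertices and $n^2m^2$ edges. The greedy algorithm finds $B_P$ with one augmenting-path search per vertex, in $O(n^3m^3)$ time. The numbering is a topological sort of the digraph in Lemma 1. The rest of the plan, and each sanction round, also take polynomial time. This completes the proof of Theorem 4. ∎

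## Appendix B. Proofs of Impossibility Results

Throughout, utilities are measured relative to the initial allocation.

### B.1 Proof of Theorem 1

Suppose such a protocol exists, and let $g_1,g_2,g_3$ be the numbers of goods gained when everyone accepts. The final sets are nested, so someone holds all three goods. Good $c$ can leave agent 1 only in a swap that gives her $b$. Hence $g_1=1$, whoever holds all three.

**Step 1: agent 3's deviation.** Let agent 3 reject everything until she is offered $((1,c),(3,b))$, and accept only that proposal in its round. Agents 1 and 2 have no swap with each other in the meantime, so stability forces this offer.

Agent 1 now holds everything. The swap $((3,c),(2,a))$ has just become feasible, so the protocol must offer some swap between agents 2 and 3. Agent 3 accepts exactly one. No swap then remains, and the gains are $(1,1,2)$.

NIC therefore requires $g_3-\beta_{23}g_2\ge2-\beta_{23}$. This forces $g_3=2$ and $g_2\le1$.

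**Step 2: the case $g_2=0$.** Agent 3 receives both $a$ and $c$ from agent 1. She must receive them in the same round, because agent 1 holds everything after one swap. If agent 1 rejects the swap that gives away $c$, the allocation becomes nested and the protocol stops. This raises her utility by $\beta_{13}$, contradicting NIC.

**Step 3: the case $g_2=1$.** Agent 1's utility is $1-\beta_{12}-2\beta_{13}$. Let her instead reject all swaps with agent 3 and accept those with agent 2.

Stability first forces agents 2 and 3 to swap $a$ and $b$. It then forces the newly feasible swap $((1,c),(2,b))$, after which no swap remains. The gains are $(1,2,1)$, and her utility is $1-2\beta_{12}-\beta_{13}$. This is larger, because $\beta_{12}<\beta_{13}$, again contradicting NIC. ∎

### B.2 Proof of Theorem 2

Let $X_1=\{a,a'\}$ and $X_2=\{b\}$. Good $a$ has value $1$, and goods $a'$ and $b$ have value $1+\varepsilon$. Since $\beta(1+\varepsilon)<1$, both initial swaps are mutually beneficial.

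By stability, either agent can obtain the swap she prefers by rejecting everything else. Agent 1 secures $1+\varepsilon-\beta$ by giving $a$ for $b$. Agent 2 secures $(1+\varepsilon)(1-\beta)$ by giving $b$ for $a'$.

Let $g_1\in\{0,1+\varepsilon\}$ and $g_2$ be the values gained when both accept. NIC for agent 1 requires $g_1-\beta g_2\ge1+\varepsilon-\beta$, which forces $g_1=1+\varepsilon$ and $g_2\le1$. NIC for agent 2 then requires $g_2\ge1+\varepsilon$, a contradiction. ∎

### B.3 Proof of Theorem 3

Suppose a truthful, weakly stable mechanism exists. Call an agent *complete* if she holds every good held by anyone. We first record three facts.

(i) *Under-reporting by a complete agent cannot reduce the total gain of the other two.* Her own holdings cannot change, so such a report would be profitable.

(ii) *If one agent is complete and another holds nothing, nobody gains.* Apply (i) with the complete agent reporting $\emptyset$. In the resulting profile the third agent is complete, so apply (i) again with her reporting $\emptyset$. No goods are then reported, and nobody gains.

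(iii) *If one agent is complete and the sets of the other two, $i$ and $k$, are not nested, then both $i$ and $k$ gain a good.* By (ii), each can secure utility $0$ by reporting $\emptyset$. Their gains therefore satisfy $g_i\ge\beta g_k$ and $g_k\ge\beta g_i$. Weak stability rules out $g_i=g_k=0$.

Now let $g_1,g_2,g_3$ be the gains at the profile
$$(\{a,c\},\ \{a,b\},\ \{b\}).$$
Agent 1 lacks only $b$, so $g_1\le1$.

This profile arises if agent 3 truly holds $\{a,b,c\}$ and under-reports. By (iii) and (i), $g_1+g_2\ge2$. It also arises if agent 2 truly holds $\{a,b,c\}$ and under-reports, so $g_1+g_3\ge2$. Hence $g_2,g_3\ge1$, and agent 1's utility is at most $1-2\beta$.

If agent 1 hides $c$, the reported profile is $(\{a\},\{a,b\},\{b\})$. By (iii), she gains $b$ and agent 3 gains $a$, while agent 2 gains nothing. Her utility is then $1-\beta$, contradicting truthfulness. ∎

### B.4 Proof of Observation 1

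Let $X_1=X_2=\{a\}$ and $X_3=\{b\}$. Without onward sharing, only agent 3 can supply $b$. When everyone accepts, stability forces her to exchange with at least one of the others, say agent 1. Her utility is then at most $1-\beta_{13}$.

The protocol does not depend on the coefficients, so we may choose $\beta_{23}<\beta_{13}$. If agent 3 rejects everything except the swap with agent 2, stability forces that swap to be offered. She obtains $1-\beta_{23}>1-\beta_{13}$, so the protocol is not NIC. ∎
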